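\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand*{\C}{\mathbb C}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Sy}{\mathfrak S}
\newcommand*{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Br}{B}
\DeclareMathOperator{\im}{Im}
\let\ph\varphi
\let\eps\varepsilon

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{note}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[Projections and singular coverings]{On projections of plane curves
and singular coverings of the dual plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

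\begin{abstract}
Let $C$ be a smooth or nodal plane curve of degree $d\ge5$ whose dual $C^*$
has only nodes and cusps. We prove that a simply ramified covering of degree
$>2$ of a general line in the dual plane is a projection of $C$ if and only
if it extends to a finite covering of the dual plane ramified over $C^*$.
Burman and Lvovski required the covering surface to be smooth, and left open
whether this is needed for $d>4$. The Fermat sextic shows that the hypothesis
on $C^*$ cannot be removed as well.

We also prove that if $C$ has at least one node, then the fundamental group
of the complement of $C^*$ is the kernel of the homomorphism from the
$d$-string braid group of the normalization of $C$ to its first homology.
This describes all the coverings that extend. For smooth $C$ we show that the
same description fails.
\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible curve $C\subset\PP^2$ of degree $d$ and geometric
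genus $g$, smooth or with nodes only, and its normalization
$\nu\colon\hat C\to C$. The lines through a point $p\notin C$ form a line
$p^\perp\subset(\PP^2)^*$. Projection from $p$ gives a covering
$\pr_p\circ\nu\colon\hat C\to p^\perp$, branched where $p^\perp$ meets the
dual curve $C^*$. Many other coverings have the same branch points. We ask
which of them extend to finite coverings of $(\PP^2)^*$ branched over $C^*$,
and whether this property singles out the projection.

\subsubsection*{Problem background}
Burman and Lvovski \cite[Theorem 1.1]{BL} proved that, for a general enough
curve $C$ and with one exception in degree $3$, the projection is the only
simply ramified covering that has an extension $X\to(\PP^2)^*$ with
\emph{smooth} $X$. They showed that smoothness is needed for $d=3,4$ and left
the case $d>4$ open \cite[Remark 1.4]{BL}.

Their theorem is a case of the Chisini conjecture. Other theorems of this type
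\cite{Ku1,Ne,KK,Ku2} compare two coverings with the same local behavior over
the singular points of the branch curve. For example, \cite[Theorem 8]{Ku2}
treats duals of immersed curves under this assumption. Once $X$ is allowed to
be singular, the local behavior is no longer known: over each node or cusp of
$C^*$ there may or may not be a singular point of $X$. The problem is then
one about the group $G=\pi_1((\PP^2)^*\setminus C^*)$.

A loop of lines not tangent to $C$ cuts out a $d$-string braid on $\hat C$.
This braid belongs to the \emph{simple braid group} $\SB(\hat C)$, the kernel
of the natural homomorphism from the braid group of $\hat C$ to
$H_1(\hat C,\Z)$. So one has a homomorphism
\[
\rho\colon G\to\SB(\hat C).
\]
The computation of $G$ for $g=0,1$ goes back to Zariski \cite{Z1,Z2}.
Dolgachev and Libgober \cite{DL} outlined a proof that $\rho$ is an
isomorphism when $d$ is large compared with $g$, and Shimada's theorem
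\cite[Theorem 1.7]{Sh} gives this for $d\ge g+4$. These arguments present
$C^*$ as a plane section of the discriminant of a larger linear system. If
$g$ exceeds Castelnuovo's bound $(d-2)^2/4$, no larger system exists.

\subsubsection*{Main results}
Our first theorem removes the smoothness condition for all $d\ge5$. For
coverings of degree at most $d$ it also removes the assumption of simple
ramification.

\begin{theorem}\label{th.main}
Let $C$ be a smooth or nodal curve of degree $d\ge5$ that is general enough
\textup(Definition~\ref{def:general}\textup), and let $p^\perp$ be
transversal to $C^*$. Let $\pi\colon C'\to p^\perp$ be a finite morphism from
a smooth connected projective curve, with branch locus $p^\perp\cap C^*$.
Assume one of the following:
\begin{itemize}
\item[(i)] $\pi$ has simple ramification and $\deg\pi\ne2$;
\item[(ii)] $\deg\pi\le d$, the covering $\pi$ is not cyclic, and, if $d=6$,
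its branch points do not have cyclic type $(2,2,2)$.
\end{itemize}
Then the following conditions are equivalent.

\textup{(a)} $\pi$ is equivalent to $\pr_p\circ\nu$.

\textup{(b)} $\pi$ is equivalent to the restriction over $p^\perp$ of a
finite morphism $X\to(\PP^2)^*$ that is unramified outside $C^*$, where $X$
is a normal projective surface.

\textup{(c)} The fiber monodromy of $\pi$ factors through
$\pi_1(p^\perp\setminus C^*)\to G$.
\end{theorem}

\begin{note}
The exclusions are necessary. The abelianization $G\to\Z/(2d+2g-2)$ gives
cyclic coverings satisfying (c), among them a double covering. For $d=6$ one
can compose the monodromy of the projection with an outer automorphism of
$\Sy_6$. The theorem is false for $d=3,4$, and it is false for the Fermat
sextic, which is smooth but not general enough; see Section~\ref{sec:example}.
\end{note}

For singular curves we determine the whole group, with no restriction on the
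genus.

\begin{theorem}\label{th.group}
Let $C$ be a general enough smooth or nodal curve of degree $d\ge5$. Then
$\rho\colon G\to\SB(\hat C)$ is surjective. It is an isomorphism if and only
if $C$ has at least one node.
\end{theorem}

Thus, if $C$ has a node, a covering of $p^\perp$ of any degree, with any
ramification over $p^\perp\cap C^*$, satisfies (b) if and only if its
monodromy factors through $\SB(\hat C)$. For smooth $C$ we do not identify
$G$; the proof of Theorem~\ref{th.main} does not require this.

Both theorems are proved by degenerating $C$ to a union of real lines and
adding the components of the limit of $C^*$ one at a time, in the order of
their slopes. Computing such groups by degeneration to lines is Moishezon's
method \cite{Mo}, and our use of the real picture is close to Randell's
\cite{Ra}.

Section~\ref{sec:easy} contains the easy implications of
Theorem~\ref{th.main}. Section~\ref{sec:bands} is about simple braid groups,
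and Section~\ref{sec:lines} describes the degeneration. The two theorems are
proved in Sections~\ref{sec:main} and~\ref{sec:group}. The counterexamples
are in Section~\ref{sec:example}.

\section*{Notation, conventions, and definitions}

We work over $\C$ and put $U=(\PP^2)^*\setminus C^*$. The line corresponding
to $t\in(\PP^2)^*$ is $t^\perp$. Two coverings of a line are
\emph{equivalent} if they are isomorphic over it. \emph{Fiber monodromy} is
the action of loops on a fiber, and ramification is \emph{simple} if a small
loop around each branch point acts by a transposition. Small loops around
$C^*$, joined to the base point, are called \emph{meridians}; they are all
conjugate in $G$.

\begin{definition}\label{def:general}
An irreducible smooth or nodal plane curve is \emph{general enough} if its
dual has only nodes and ordinary cusps.
\end{definition}

Curves that are general enough in the sense of \cite{BL} have this property.

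Let $\Sigma$ be an oriented real surface of finite type with $n$ marked
interior points. Ends are treated as boundary components, and a subsurface is
marked by the points it contains. The braid group $\Br(\Sigma)$ is the
fundamental group of the space of $n$-point subsets of $\Sigma$; braids are
composed as mapping classes. An \emph{arc} is a simple path joining two
different marked points and avoiding the others. The half twist along an arc
$\gamma$ is $\tau_\gamma$. Two arcs are \emph{adjacent} if their intersection
is a single common endpoint. Elements $a,b$ of a group \emph{braid} if
$aba=bab$. Half twists along disjoint arcs commute, and half twists along
adjacent arcs braid.

We write $\SB(\Sigma)$ for the subgroup generated by half twists. If $\Sigma$
is connected and $n\ge2$, it is the kernel of
$\Br(\Sigma)\to H_1(\Sigma,\Z)$, because half twists are the small loops
around the diagonal in the symmetric power of $\Sigma$, whose fundamental
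group is $H_1(\Sigma,\Z)$. For $t\in U$, the marked points of $\hat C$ are
those of $\nu^{-1}(t^\perp)$. The braid of a meridian is a half twist.

\section{The easy implications in Theorem~\ref{th.main}}\label{sec:easy}

The surface $\{(z,t)\in\hat C\times(\PP^2)^*\mid\nu(z)\in t^\perp\}$ is a
$\PP^1$-bundle over $\hat C$. Its projection to $(\PP^2)^*$ is finite, is
unramified over $U$, and restricts to $\pr_p\circ\nu$ over $p^\perp$
\cite[Proposition 2.1]{BL}. This gives (a)$\Rightarrow$(b). We denote the
fiber monodromy of this covering by $\theta_0\colon G\to\Sy_d$.

The implication (b)$\Rightarrow$(c) is clear. Its converse is the
Grauert--Remmert theorem \cite[Expos\'e XII]{SGA1}: a finite unramified
covering of $U$ extends to a finite morphism from a normal projective surface
to $(\PP^2)^*$. It remains to prove (c)$\Rightarrow$(a).

\section{Attaching bands and necks to a surface}\label{sec:bands}

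We need to know when a homomorphism defined on $\SB(\Sigma)$ extends after
$\Sigma$ is enlarged. Finite presentations of these groups were found by Qiu
and Zhou \cite{QZ}. We prove a relative statement, by the method that Kent
and Peifer \cite{KP} used for the annulus.

Let $\Sigma$ be connected, with nonempty boundary and $n\ge3$ marked points.
Join a marked point $z$ to the boundary by a simple path, and let $\Sigma_z$
be the complement of a neighborhood of this path. Let $\gamma$ be an arc from
$z$ that does not meet the path again, and let $\gamma'\subset\Sigma_z$ be
adjacent to $\gamma$. Then
\begin{equation}\label{eq:leaf}
\Br(\Sigma)=\bigl\langle \Br(\Sigma_z),\tau_\gamma\bigm|
\tau_\gamma\text{ braids with }\tau_{\gamma'},\
[\tau_\gamma,\Br(\Sigma_z\setminus\gamma)]=1\bigr\rangle .
\end{equation}
This is read off from the standard presentation (\cite{Be}; \cite{La} for
planar surfaces). Its generators are $\sigma_1,\dots,\sigma_{n-1}$ and loops
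of the first point. Its relations are Artin's relations, commutation of the
loops with $\sigma_i$ for $i\ge2$, and relations independent of $n$ that
involve only the loops and $\sigma_1$.

\begin{proposition}\label{prop:band}
Let $\Sigma^+$ be obtained from $\Sigma$ by attaching a band, let $\alpha$ be
an arc running once along the band, and let $\Sigma^0\subset\Sigma$ be the
complement of a neighborhood of $\alpha$.

\textup{(a)} The group $\SB(\Sigma^+)$ is generated by $\SB(\Sigma)$ and
$\tau_\alpha$.

\textup{(b)} If $n\ge4$, the following relations, together with those of
$\SB(\Sigma)$, are defining: $\tau_\alpha$ commutes with $\SB(\Sigma^0)$ and
braids with $\tau_\xi$ for the arcs $\xi\subset\Sigma$ adjacent to $\alpha$.
It suffices to take any one such arc at each end of $\alpha$.
\end{proposition}

\begin{proof}
Number the marked points so that $\alpha$ goes from $z_n$ to $z_1$. Complete
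$\alpha$ to a circle by a chain of arcs in $\Sigma$ through $z_1,\dots,z_n$,
with half twists $\sigma_1,\dots,\sigma_{n-1}$. Let $R$ be the braid that
advances every point one step along the circle, so that
$\tau_\alpha=R\sigma_{n-1}R^{-1}$. Define $\Sigma_{z_1}$ and $\Sigma_{z_n}$
using the two pieces of $\alpha\cap\Sigma$. Sliding $n-1$ points along the
chain gives an isomorphism $\mu\colon\Br(\Sigma_{z_n})\to\Br(\Sigma_{z_1})$.

The configurations with exactly $k$ points on a fixed cross-cut of the band
form a connected submanifold of real codimension $k$. By van Kampen's
theorem,
\begin{equation}\label{eq:hnn}
\Br(\Sigma^+)=\bigl\langle\Br(\Sigma),R\bigm|
RbR^{-1}=\mu(b)\ \ (b\in\Br(\Sigma_{z_n})),\ \
R^2\sigma_{n-1}R^{-2}=\sigma_1\bigr\rangle .
\end{equation}
Here $k=1$ gives $R$ and the first family of relations. The stratum $k=2$
gives the last relation, which says that two points standing side by side may
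cross the cut in either order.

(a) By \eqref{eq:leaf} and \eqref{eq:hnn}, the subgroup
$\langle\Br(\Sigma),\tau_\alpha\rangle$ is normal, so it contains
$\SB(\Sigma^+)$. Since $\Sigma^0\subset\Sigma$ is a homotopy equivalence, we
have $\Br(\Sigma)=\SB(\Sigma)\Br(\Sigma^0)$. Hence this subgroup equals
$\langle\SB(\Sigma),\tau_\alpha\rangle\Br(\Sigma^0)$. It remains to note that
$H_1(\Sigma)\to H_1(\Sigma^+)$ is injective.

(b) The group $\Br(\Sigma^0)$ is transitive on the arcs $\xi$ adjacent to
$\alpha$ at a given end. As $n\ge4$, the stabilizer of $\xi$ maps onto
$H_1(\Sigma^0)$. So $\SB(\Sigma^0)$ is transitive too, which proves the last
assertion.

Let $K$ be the group defined by the stated relations, with a symbol $a$ in
place of $\tau_\alpha$. The group $\Br(\Sigma^0)$ acts on $K$, by conjugation
on $\SB(\Sigma)$ and trivially on $a$. Each $h\in\SB(\Sigma^0)$ acts as
conjugation by its image in $K$. So the pairs $(h^{-1},h)$ form a normal
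subgroup of $K\rtimes\Br(\Sigma^0)$ that meets $K$ trivially, and $K$ embeds
in the quotient $K'$. The same construction applied to $\SB(\Sigma)$ gives
$\Br(\Sigma)$, whence
\[
K'=\bigl\langle\Br(\Sigma),a\bigm|[a,\Br(\Sigma^0)]=1,\
a\text{ braids with }\sigma_1\text{ and }\sigma_{n-1}\bigr\rangle .
\]
Extend $\mu$ by $\sigma_{n-1}\mapsto a$ and $a\mapsto\sigma_1$. By
\eqref{eq:leaf} this is well defined on $\Br(\Sigma)$: the relations there
become the braid relation between $a$ and $\sigma_{n-1}$ and the commutation
of $a$ with $\Br(\Sigma^0)$. The relations involving $a$ are also preserved,
since $\sigma_1$ commutes with $\mu(\Br(\Sigma^0))$ and braids with
$\sigma_2$ and $a$. We get an endomorphism of $K'$, and reversing the circle
gives its inverse. Now \eqref{eq:hnn} provides an inverse to the natural
homomorphism $K'\rtimes\Z\to\Br(\Sigma^+)$. Thus $K$ embeds in
$\Br(\Sigma^+)$, and its image is $\SB(\Sigma^+)$ by~(a).
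\end{proof}

\begin{corollary}\label{cor:graph}
Let $\Sigma$ be a connected surface, possibly closed, with $n\ge3$ marked
points. Let $\Theta\subset\Sigma$ be a connected embedded graph whose vertices
are all the marked points and whose edges are arcs. If
$\pi_1(\Theta)\to\pi_1(\Sigma)$ is surjective, then the half twists along the
edges generate $\SB(\Sigma)$.
\end{corollary}

\begin{proof}
For a neighborhood of a spanning tree this is classical \cite{Se}.
Proposition~\ref{prop:band}(a) extends it to a neighborhood $\Sigma'$ of
$\Theta$. The complement of $\Sigma'$ consists of disks and boundary collars,
so $\Br(\Sigma')\to\Br(\Sigma)$ is surjective. Finally, each of the groups
$\SB$ is the normal closure of one half twist.
\end{proof}

By a \emph{neck} we mean an annulus $N\cong\C^*$ with two marked points, which
we take to be $z$ and $1/z$ with $|z|>1$. Pairs of points with product $1$ are
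parametrized by their sum, so $\SB(N)=\pi_1(\C\setminus\{\pm2\})$. This group
is free on the half twists along two \emph{standard arcs} $\alpha,\alpha'$,
whose union goes once round $N$. The product $u=\tau_\alpha\tau_{\alpha'}$
corresponds to a large circle; it moves the two points round $N$ in opposite
directions.

Let $\Sigma^0$ be a connected surface with at least three marked points. Form
$\Sigma^+$ by gluing $N$ to its boundary along two intervals, one in each
component of $\partial N$. Let $\Sigma$ be the union of $\Sigma^0$ and two
disjoint disks in $N$, each joining one of the intervals radially to the
nearer marked point. An \emph{exit} is an arc that starts at a marked point of
$N$, leaves $N$ radially through the corresponding disk, and then stays in
$\Sigma^0$.

\begin{proposition}\label{prop:neck}
Homomorphisms $\ph\colon\SB(\Sigma)\to\Gamma$ and $\psi\colon\SB(N)\to\Gamma$
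have a common extension to $\SB(\Sigma^+)$ if the following hold.
\begin{enumerate}
\item[(N1)] $\psi(\SB(N))$ commutes with $\ph(\SB(\Sigma^0))$.
\item[(N2)] Each marked point of $N$ has an exit $\xi$ such that
$\ph(\tau_\xi)$ braids with $\psi(\tau_\alpha)$ and $\psi(\tau_{\alpha'})$.
\item[(N3)] For some disjoint exits $\xi,\eta$ and some choice of sign,
$\ph(\tau_\eta)$ commutes with $\psi(u)^{\pm1}\ph(\tau_\xi)\psi(u)^{\mp1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to collars, $\Sigma^+$ is $\Sigma$ with two bands, along $\alpha$ and
$\alpha'$. Let $\Sigma'$ be $\Sigma$ with the first band. Denote the images
of the half twists along $\alpha,\alpha'$ by $a,a'$, and those along the
exits $\xi,\eta$ of (N3) by $x,y$. By Proposition~\ref{prop:band}, the braid
relations of (N2) hold for all exits, and $\ph$ extends to $\SB(\Sigma')$ with
$\tau_\alpha\mapsto a$.

Interchanging $\xi$ and $\eta$ if necessary, we may take the upper sign in
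(N3). Then $a^{-1}ya=yay^{-1}$ commutes with $a'xa'^{-1}=x^{-1}a'x$. So $a'$
commutes with $xya(xy)^{-1}$, which is the image of the half twist along
$\zeta=\tau_\xi\tau_\eta(\alpha)$.

The arc $\zeta$ follows $\xi\cup\alpha\cup\eta$ and passes the two marked
points of $N$ on opposite sides. The two ends of $\alpha'$ also lie on opposite
sides of this path. Hence $\zeta$ either misses $\alpha'$ or crosses it
essentially twice. The second case is impossible: $u(\xi)$ is disjoint from
$\eta$, so the above computation is valid in $\Br(\Sigma^+)$ and shows that
$\tau_\zeta$ commutes with $\tau_{\alpha'}$.

By Proposition~\ref{prop:band}(a), $\SB(\Sigma'\setminus\alpha')$ is generated
by $\SB(\Sigma^0)$ and $\tau_\zeta$. So its image commutes with $a'$, and
Proposition~\ref{prop:band}(b) applies to the second band.
\end{proof}

\section{Curves close to a union of real lines}\label{sec:lines}

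Irreducible nodal curves of degree $d$ and genus $g$ form an irreducible
variety \cite{Ha}. The general enough ones form a Zariski open subset, over
which the dual curves are equisingular by the Pl\"ucker formulas. So $G$,
together with its meridians and the homomorphism $\rho$, depends only on
$(d,g)$. We are therefore free to choose the curve.

\subsection*{The curve}
Use affine coordinates $(s,b)$ on $\PP^2$, and let $t=(x,y)\in(\PP^2)^*$ stand
for the line $b=y-sx$. Take real points $q_i=(x_i,x_i^2)$, $1\le i\le d$,
with $x_i$ general and close to $-3^{d-i}$, and put $\ell_i=q_i^\perp$. For
$e=jk$, $j<k$, the line $L_e$ through $q_j$ and $q_k$ has equation
$y=s_ex+b_e$, where $(s_e,b_e)=\ell_j\cap\ell_k$ and $s_e=x_j+x_k<0$. The
slopes $s_e$ increase in the lexicographic order of pairs, which we denote by
$<$. No three lines $L_e$ meet except at the points $q_i$.

Define a set $E$ of $d-1+g$ \emph{edges} as follows. If $C$ is smooth, it
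consists of all pairs. If $C$ has a node, it consists of the first $d-1+g$
pairs \emph{other than $23$}. In both cases $12,\dots,1d\in E$. From now on
we consider only the lines $L_e$ with $e\in E$.

By Severi's theorem, the nodes of $\bigcup\ell_i=\{F_0=0\}$ can be smoothed
independently. More precisely, the nearby curves that keep the nodes not
indexed by $E$ form a smooth germ, whose tangent space consists of the forms
vanishing at those nodes; such forms take arbitrary values at the other nodes.
Take a general holomorphic family $F_0+\eps F_1+\cdots$ in this germ, and let
$C$ be its member for a small $\eps\ne0$. It is irreducible, of genus $g$, and
general enough. Each smoothed node has two nearby tangents of any given
general slope, and $\deg C^*=2|E|$. Hence $C^*$ tends to $2\sum L_e$ as
$\eps\to0$.

Fix small numbers $r\gg r_0$. Let $S_i$ be the sphere $\ell_i$, with
coordinate $s$, minus the \emph{holes} $|s-s_e|<r_0$ for the edges $e\ni i$.
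We use $s$ to identify $S_i$ with the nearby part of $\hat C$. Let
$N_e\subset\hat C$ be the annulus $|s-s_e|\le r$ near the smoothed node $e$.
The $S_i$ and $N_e$ cover $\hat C$, and $N_{jk}$ meets $S_j$ and $S_k$ in
collars. If $t$ is away from the lines $L_e$, there is one marked point $z_i$
in each $S_i$. Up to an error that vanishes with $\eps$,
\begin{equation}\label{eq:slope}
s(z_i)=\frac{y-x_i^2}{x-x_i}.
\end{equation}

\subsection*{Local groups}
Let $w$ be a real point lying on $k\ge1$ of the lines $L_e$. If $w$ is not one
of the $q_i$, let $V_w$ be the union of the one or two corresponding annuli
$N_e$. For $w=q_i$ put $V_w=V_i=S_i\cup\bigcup_{e\ni i}N_e$. Let $\Delta_w$ be
a small bidisk centered at $w$, much narrower in $x$ than in $y$. For
$t\in\Delta_w$ and small $\eps$, no marked point lies on $\partial V_w$, and
those outside $V_w$ are single-valued functions of $t$.

\begin{proposition}\label{prop:local}
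For small $\eps$, taking braids gives an isomorphism
$\pi_1(\Delta_w\cap U)\to\SB(V_w)$.
\end{proposition}

\begin{proof}
We first rescale $t-w$ and prove the assertion for the limiting family of
configurations, which is parametrized by a curve complement
$\C^2\setminus D$.

Suppose that $w$ is not one of the $q_i$. Near the node $e$ the curve $C$ is
given by $v_1v_2=\eps$ in suitable coordinates, and $w^\perp$ is transversal
to both branches. Rescale $v_1,v_2$ by $\sqrt\eps$ and put
$t-w=\sqrt\eps\,(X,Y)$. Up to constants, the two marked points in $N_e$ tend
to the roots of $z+1/z=Y-s_eX$. If $k=2$, the two linear forms on the right
are independent. So $\pi_1(\C^2\setminus D)=\SB(V_w)$.

Let $w=q_i$ and $t-w=\eps(X,Y)$. After a translation of $(X,Y)$, the $k+1$
marked points in $V_i$ tend to the solutions on $\ell_i$ of
\begin{equation}\label{eq:model}
Y=sX+\sum_{e\ni i}\frac{c_e}{s-s_e},
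\end{equation}
that is, to the roots of a binary form of degree $k+1$. Here $c_e$ is a fixed
nonzero multiple of the value of $F_1$ at the node $e$, so the $c_e$ are
general. We now use Shimada's idea \cite{Sh} of varying the linear system.
Fix one of the $c_e$ and let the others run over $(\C^*)^{k-1}$. Then every
configuration of $k+1$ points in $\ell_i\setminus\{s_e\}$ occurs exactly once,
and the projection to $(\C^*)^{k-1}$ induces the homomorphism
$\Br(V_i)\to H_1(V_i)$. Passing to logarithms of the $c_e$, we see that
$\SB(V_i)$ is the fundamental group of the complement of the discriminant in
$\C^{k-1}\times\C^2$.

The discriminant has degree $2k$ in $Y$, with constant leading coefficient.
Let $W\subset\C^{k-1}\times\C_X$ be the set over which it has a multiple root.
For large $X$ its roots are the distinct numbers $s_eX\pm2\sqrt{c_eX}+O(1)$,
locally uniformly in $c$. So $W$ is finite over $\C^{k-1}$. Therefore, for
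general $c$, the map
$\pi_1(\C_X\setminus W_c)\to\pi_1((\C^{k-1}\times\C_X)\setminus W)$ is
surjective. By the Zariski--van Kampen theorem, $\pi_1(\C^2\setminus D)$ and
$\SB(V_i)$ are then the quotients of the same free group by the same group of
monodromy braids, so they coincide.

Now let $\eps$ be small and nonzero. Any fixed compact subset of
$\C^2\setminus D$ rescales into $\Delta_w\cap U$. We obtain homomorphisms
\[
\pi_1(\C^2\setminus D)\to\pi_1(\Delta_w\cap U)\to\Br(V_w)
\]
whose composition is an isomorphism onto $\SB(V_w)$. The curve
$C^*\cap\Delta_w$ is finite of degree $2k$ over the $x$-disk. A general line
$X=\mathrm{const}$ meets $D$ in $2k$ points. A small circle around each has a
nontrivial braid, so it encloses a point of $C^*$, and hence exactly one.
These meridians generate $\pi_1(\Delta_w\cap U)$. So the first homomorphism is
surjective, and the proposition follows.
\end{proof}

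Inverting this isomorphism gives homomorphisms
$\ph_w\colon\SB(V_w)\to G$. They are compatible with inclusions of bidisks.

\subsection*{Adding the lines in the order of their slopes}
We work inside a large bidisk $|x|\le M$, $|y|\le M^2$ that contains all the
intersection points of the lines. Cover the real parts of the lines by
finitely many $\Delta_w$, including those centered at the intersection points.
Where two of them overlap along a line, add a smaller one inside the overlap.
Then choose
\[
\delta_1\gg\delta_2\gg\delta_3\gg r_0\gg|\eps|,
\]
with $\delta_1$ small in terms of $r$ and these bidisks. (The $V_w$ do not
depend on $r_0$.)

Add to $E$ a last element $\omega$, with $s_\omega=0$. Let $e^+$ denote the
successor of $e$, and let $e_0$ be the successor of $1d$. For $e\ge e_0$ put
\[
\Omega_e=\{(x,y)\in U\mid \im x\ge\delta_2,\ \im y\le s_e\im x-\delta_3\}.
\]
Let $\Sigma_e$ be obtained from $\hat C$ by deleting the middle parts
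$|s-s_f|\le r_0$ of the annuli $N_f$ for all edges $f\ge e$, and the real rays
$[s_e,+\infty]\cap S_i$ for all $i\ge2$. Thus $\Sigma_e$ consists of the
sphere with holes $S_1$, a disk with holes in each of the other $S_i$, and the
annuli $N_f$, $f<e$. The inclusions $V_1\subset\Sigma_{e_0}$ and
$\Sigma_e\cup N_e\subset\Sigma_{e^+}$ are homotopy equivalences.

\begin{lemma}\label{lem:omega}
\textup{(a)} The group $\pi_1(\Omega_e)$ is free on meridians, two near each
line $L_f$ with $f<e$. The map $\pi_1(\Omega_\omega)\to G$ is surjective.

\textup{(b)} For $t\in\Omega_e$ all marked points lie in $\Sigma_e$.

\textup{(c)} The map $\pi_1(\Delta_w\cap\Omega_e)\to\SB(V_w\cap\Sigma_e)$ is
surjective.
\end{lemma}

\begin{proof}
(a) On $L_f$ one has $\im y=s_f\im x$. Over the half-disk $\im x\ge\delta_2$
the curve $C^*$ consists of disjoint graphs, two near each $L_f$. So
$\Omega_e$ is fibered over this half-disk, and the fiber is a disk with two
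punctures for each $f<e$. The surjectivity is Zariski's theorem for a vertical
line.

(b) The line $t^\perp$ has only one real point, and at this point
$s=\im y/\im x<s_e$. As $r_0,\eps\to0$, the deleted set tends to a compact set
of real points with $s\in[s_e,+\infty]$.

(c) This is clear unless $w=q_i$. In that case $z_i$ depends affinely on $y$
in a vertical disk, by \eqref{eq:slope}. So the standard meridians in this
disk give, for each edge $f\ni i$ with $f<e$, the two standard arcs of $N_f$
continued to $z_i$. These arcs form an embedded graph that carries the
fundamental group of the component of $V_i\cap\Sigma_e$ containing $z_i$. The
other components contain one marked point each. Apply
Corollary~\ref{cor:graph}, or the description of $\SB(N)$ if there is only one
such edge.
\end{proof}

We shall use two contractible sets as base points; see \eqref{eq:slope} for
the motion of the marked points on them.

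The first is the plane
$\Pi=\{(x+\ii\delta_2,\,y-\ii\delta_1)\mid x,y\in\R\}$, which lies in every
$\Omega_e$. Move in $\Pi$ alongside the interior of the chord $q_jq_k$, where
$e=jk$. The points $z_j,z_k$ stay in $N_e$, so the subgroups
$\ph_w(\SB(N_e))$ all coincide. Call this subgroup $T_e\subset G$, and let
$u_e\in T_e$ be the image of $u$; it is a loop around $L_e$. Two chords of a
parabola with interlacing endpoints cross, so Proposition~\ref{prop:local}
gives
\begin{equation}\label{eq:cross}
[T_{lk},T_{jm}]=1\qquad\text{for edges $lk$, $jm$ with }l<j<k<m .
\end{equation}

The second depends on an edge $e=jk\ge e_0$. It is the path
\[
\Lambda_e=\{(x,\ s_ex+b_e-\ii\delta_3)\mid\im x=\delta_2\}\subset\Omega_e,
\]
which passes through all the $\Delta_w$ with $w\in L_e$. Along it $z_j$ and
$z_k$ stay in the two slit collars that form $N_e\cap\Sigma_e$, even near
$q_j$ and $q_k$. Every other point $z_i$ stays in one of the half-planes
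$\im s>0$, $\im s<0$ of $S_i$, determined by the side of $L_e$ on which $q_i$
lies. We call it \emph{the half-plane of $z_i$}. In particular, the
restrictions of all the $\ph_w$, $w\in L_e$, give a single homomorphism
$\psi_e\colon\SB(N_e)\to G$.

We join $\Pi$ to $\Lambda_e$ by a short vertical segment near a point $w_e$ of
the open chord $q_jq_k$ that is close to $q_j$. Then the image of $\psi_e$ is
$T_e$. By Lemma~\ref{lem:omega}(a), $\pi_1(\Omega_{e^+})$ is generated by
$\pi_1(\Omega_e)$ and the two meridians that give $\psi_e(\tau_\alpha)$ and
$\psi_e(\tau_{\alpha'})$.

\section{Proof of the $(\mathrm c)\Rightarrow(\mathrm a)$ implication in
Theorem~\ref{th.main}}\label{sec:main}

Here $C$ may be smooth or singular. The group $\pi_1(\Omega_{e_0})$ is
generated by meridians in $\Delta_{q_1}$. Their arcs come in pairs, joining
$z_1$ to each of the other points. Take one arc from each pair. A neighborhood
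of the resulting tree is a disk $D\subset V_1$, so $\ph_{q_1}$ gives a
homomorphism from Artin's group $B_d=\Br(D)$ to $G$.

\begin{proposition}\label{prop:rigid}
Let $\theta\colon G\to\Gamma$ be a homomorphism.

\textup{(a)} If the image of $B_d$ is cyclic, then so is $\theta(G)$.

\textup{(b)} If $\Gamma=\Sy_n\supset\Sy_d$ and $\theta$ agrees with $\theta_0$
on $B_d$, then $\theta=\theta_0$.
\end{proposition}

\begin{proof}
Starting from $B_d$, adjoin the remaining generators of $\pi_1(\Omega_{e_0})$,
and then the two generators of $T_e$ for each edge $e\ge e_0$ in turn. Let $a$
be the meridian being adjoined, with $\theta_0(a)=(jk)$. We claim that there
are an index $m\ne j,k$ and elements $b_i$, $i\ne m$, such that:
\begin{itemize}
\item $b_i$ is conjugate to an earlier generator within the subgroup generated
by the earlier generators, and $\theta_0(b_i)=(mi)$;
\item $a$ braids with $b_j,b_k$ and commutes with the other $b_i$.
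\end{itemize}
If $a$ is a generator of $\pi_1(\Omega_{e_0})$, its arc meets $D$ in two end
segments. Take any $m\ne j,k$, and arcs in $D$ from $z_m$ to the other points
that do not cross these segments. If $a\in T_e$, take $m=1$, use $\Lambda_e$
as the base, and let $w=L_e\cap L_{1i}$. Let $b_i$ be a meridian near $L_{1i}$
in $\Delta_w\cap\Omega_e$. For $i\ne j,k$ its arc is disjoint from $N_e$. For
$i=j,k$ we have $w=q_i$, and by \eqref{eq:slope} we can choose the meridian in
a vertical disk so that its arc leaves $N_e$ radially and does not return.
This arc is adjacent to both standard arcs of $N_e$. The claim follows from
Proposition~\ref{prop:local}.

(a) All half twists in $B_d$ have the same image $h$. By induction
$\theta(b_i)=h$. So $\theta(a)$ both commutes and braids with $h$, and
therefore equals $h$.

(b) By induction $\theta(b_i)=(mi)$. Since all meridians are conjugate,
$\theta(a)$ is a transposition. As $d\ge5$, it commutes with $(mi)$ for at
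least two values of $i$, so it fixes $m$. It braids with $(mj)$ and $(mk)$, so
it moves both $j$ and $k$. Thus $\theta(a)=(jk)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th.main}]
Let $\theta\colon G\to\Sy_n$ be the transitive homomorphism given by (c). Its
image is not cyclic; in case (i) this is because it contains a transposition
and $n>2$. So the image of $B_d$ is not cyclic either.

In case (i), let $t_1,\dots,t_{d-1}$ be the transpositions that are the images
of Artin's generators. If two consecutive ones were equal, the braid and
commutation relations would make them all equal. So consecutive ones have
exactly one common letter. Two nonconsecutive ones are different, since for
$d\ge5$ some $t_l$ is consecutive to one of them and commutes with the other.
Hence they are disjoint. After renumbering the sheets, $\theta$ agrees with
$\theta_0$ on $B_d$. By Proposition~\ref{prop:rigid}(b) we get
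$\theta=\theta_0$, and $n=d$ by transitivity.

In case (ii) we use Kolay's theorem \cite{Ko}: for $d\ge5$, an epimorphism
from $B_d$ to a noncyclic group of order at most $d!$ is the standard map to
$\Sy_d$ followed by an isomorphism. So $n=d$, and by
Proposition~\ref{prop:rigid}(b) $\theta$ is $\theta_0$ followed by an
automorphism of $\Sy_d$. An outer automorphism exists only for $d=6$, and it
takes transpositions to the excluded type $(2,2,2)$.

In both cases $\pi$ and $\pr_p\circ\nu$ have conjugate fiber monodromies, so
they are equivalent.
\end{proof}

\section{The fundamental group of the complement of the dual
curve}\label{sec:group}

In this section we prove Theorem~\ref{th.group}. In a line transversal to
$C^*$, join the base point to the points of $C^*$ by disjoint paths. The arcs
of the resulting meridians form a connected graph in $\hat C$ whose complement
consists of $d$ disks. By Corollary~\ref{cor:graph}, $\rho$ is surjective.

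\begin{proposition}\label{prop:lift}
Suppose that $C$ has a node. For every $e\ge e_0$ there is a homomorphism
$\ph_e\colon\SB(\Sigma_e)\to G$ that takes the braid of each loop in
$\Omega_e$ to the class of this loop.
\end{proposition}

By Lemma~\ref{lem:omega}(c), such a homomorphism satisfies
\begin{equation}\label{eq:compat}
\ph_e=\ph_w\quad\text{on }\SB(V_w\cap\Sigma_e)
\end{equation}
when the base point is in $\Delta_w\cap\Omega_e$.

\begin{proof}
For $e=e_0$ take $\ph_{q_1}$. Suppose that $\ph=\ph_e$ exists for an edge
$e=jk$, where $2\le j<k$. It suffices to verify the hypotheses of
Proposition~\ref{prop:neck} for $\Sigma=\Sigma_e$, $N=N_e$,
$\Sigma^0=\Sigma_e\setminus N_e$, and $\psi=\psi_e$. We call $i$ an
\emph{earlier neighbor} of a vertex if they are joined by an edge $f<e$. Both
$j$ and $k$ have the earlier neighbor $1$.

\smallskip
\emph{Condition} (N2). Move the base point along $\Lambda_e$ into
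$\Delta_{q_j}$, take an exit from $z_j$ to $z_1$ in $V_j\cap\Sigma_e$, and
apply \eqref{eq:compat}. Do the same for $k$.

\smallskip
\emph{Condition} (N1). Use $\Lambda_e$ as the base, and draw the following
arcs in $\Sigma^0$. In each $S_i$, $i\ne j,k$, they run to $z_i$ inside the
half-plane of $z_i$.
\begin{itemize}
\item For each edge $f<e$ disjoint from $e$, draw the two standard arcs of
$N_f$.
\item If $j$ has at least two earlier neighbors $i$, join the points $z_i$ by
a chain of arcs through the annuli $N_{ij}$ and $S_j\cap\Sigma^0$. Then, for
each of these annuli in turn, take the leftmost arc passing through it and add
on its left a parallel copy that goes round the annulus and comes out on the
right. Do the same for $k$.
\end{itemize}
These arcs form an embedded graph $\Theta$. It is connected, because
$1i\in E$ for all $i$. When the base point moves along $\Lambda_e$ to
$w=L_e\cap L_f$, $q_j$ or $q_k$ respectively, the arc in question is carried
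into $V_w\cap\Sigma^0$. By \eqref{eq:compat}, the image of its half twist
commutes with $T_e$. In view of Corollary~\ref{cor:graph}, (N1) holds if
$\Theta$ carries $\pi_1(\Sigma^0)$.

The graph passes through each $N_f$, $f<e$, and contains a loop round it, with
two possible exceptions. These are $N_{1j}$ when $1$ is the only earlier
neighbor of $j$, and likewise $N_{1k}$. An exceptional annulus, together with
the part of $\Sigma^0$ beyond it, is just a collar of a hole of $S_1$. The
fundamental group of a disk with holes is generated by the loops round the
holes, and for the sphere with holes $S_1$ any one hole may be omitted. So we
are done unless both exceptions occur. By the definition of $E$, this happens
only for $e=24$.

Let $e=24$, and take the base point in $\Pi$ near $w_e$. This is where we use
the node of $C$. \emph{Since $23\notin E$}, the edges at $2$ other than $12$
are of the form $2m$ with $m\ge4$. By \eqref{eq:cross}, $T_{13}$ commutes with
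the group $H$ generated by all these $T_{2m}$. Let $V'$ be $V_2$ minus the
collar that contains $z_1$. As $S_2$ is a sphere with holes, the arcs of the
$T_{2m}$ carry $\pi_1(V')$. Hence $H=\ph_{q_2}(\SB(V'))$, by
Corollary~\ref{cor:graph} or, if there is only one such $m$, because $V'$ is a
neck. The braid of $u_{12}$ moves $z_1$ within its collar and the other points
of $V_2$ within $V'$. So $u_{12}$ normalizes $H$, and $T_{24}$ commutes with
both groups $u_{12}^{\pm1}T_{13}u_{12}^{\mp1}$.

These groups come from loops in $\Omega_e$, so they can be computed through
$\ph$. At our base point $z_1$ is near the real segment between the holes $12$
and $13$, and $S_3\cap\Sigma_e$ is an annulus. Therefore $T_{13}$ is generated
by the images of the half twists along the two arcs of $\Theta$ through
$N_{13}$. One of the braids $u_{12}^{\pm1}$ moves the arc nearer to the hole
$12$ across this hole. Add the moved arc to $\Theta$. The enlarged graph
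contains a loop round the hole $12$, and (N1) follows.

\smallskip
\emph{Condition} (N3). Take the base point in $\Pi$ near $w_e$. In the
vertical disk of $\Delta_{q_j}$ through it, consider the loop surrounding the
lines $L_{jm}$ with $m\ge k$. It is the product of the $u_{jm}$ in monotone
order. So, with a suitable orientation, its class is
\[
v=v'u_e^{\pm1},\qquad v'\in\langle T_{jm}\mid m>k\rangle .
\]
Along this loop $z_j$ goes round the holes $jm$, $m\ge k$, and the points $z_i$
of the earlier neighbors of $j$ make contractible motions. On the sphere with
holes $S_j$, the path of $z_j$ can be pulled across $s=\infty$ into
$S_j\cap\Sigma_e$. Let $i$ be an earlier neighbor of $j$, and let
$\xi\subset(S_j\cup N_{ij})\cap\Sigma_e$ be an exit from $z_j$ to $z_i$. By
\eqref{eq:compat} we obtain
\begin{equation}\label{eq:v}
v\,\ph(\tau_\xi)\,v^{-1}=\ph(\tau_{\xi^*}),
\end{equation}
where the arc $\xi^*\subset\Sigma_e$ differs from $\xi$ only inside $S_j$.

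Let $l<j$ be an earlier neighbor of $k$, and let $\eta$ be the arc of one of
the two generators of $T_{lk}$. It lies in $S_k\cup N_{lk}\cup S_l$. It is an
exit, since $z_k$ stays in the upper half-plane while the base point travels
in $\Pi$ from the chord $q_lq_k$ to $w_e$. By \eqref{eq:cross},
$\ph(\tau_\eta)$ commutes with $v'$. If $i\ne l$, then $\eta$ is disjoint from
$\xi$ and $\xi^*$, so $\ph(\tau_\eta)$ commutes with the element
\eqref{eq:v}. Conjugating by $v'^{-1}$ gives (N3). For $j\ge3$ we can take
$(i,l)=(1,2)$. For $j=2$ and $k\ge5$ we can take $(i,l)=(4,1)$.

There remains $e=24$, where $i=l=1$. Let $\gamma$ be the arc of a generator of
$T_{13}$. The arcs $\xi,\gamma,\eta$ meet only at $z_1$. Choose the sign so
that the exit $\xi_1=\tau_\gamma^{\pm1}(\xi)$, which ends at $z_3$, is
disjoint from $\eta$. Then $\xi_1^*=\tau_\gamma^{\pm1}(\xi^*)$ is also
disjoint from $\eta$. By \eqref{eq:cross}, $\ph(\tau_\gamma)$ commutes with
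$v$. So \eqref{eq:v} holds for $\xi_1$ and $\xi_1^*$, and we conclude as
before.
\end{proof}

\begin{proposition}\label{prop:inj}
If $C$ has a node, then $\rho$ is injective.
\end{proposition}

\begin{proof}
The surface $\Sigma=\Sigma_\omega$ is $\hat C$ with one slit $I_i\subset S_i$
for each $i\ge2$. The maps $\pi_1(\Omega_\omega)\to G$ and
$\SB(\Sigma)\to\SB(\hat C)$ are surjective. So it suffices to show that
$\ph_\omega$ kills the kernel of the latter, for then it descends to a left
inverse of $\rho$.

Move the base point into $\Delta_{q_i}$, join $z_i$ to $I_i$ by a path in
$S_i$, and let $c_i$ be the braid that takes $z_i$ along this path and round
$I_i$. Let $\xi_i\subset V_i\setminus I_i$ be an arc from $z_i$ that does not
meet the path again. The commutator $[c_i,\tau_{\xi_i}]$ lies in
$\SB(V_i\setminus I_i)$ and is trivial in $\SB(V_i)$. By \eqref{eq:compat},
$\ph_\omega$ kills the normal closure $K$ of these commutators in
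$\SB(\Sigma)$.

The braids supported away from $I_i$, the path and $\xi_i$ commute with the
$i$-th commutator and map onto $H_1(\Sigma)$. Hence $K$ is normal in
$\Br(\Sigma)$. By \eqref{eq:leaf}, each $c_i$ is central in $\Br(\Sigma)/K$.
The kernel of $\Br(\Sigma)\to\Br(\hat C)$ is the normal closure of the $c_i$,
so modulo $K$ it consists of the products $\prod c_i^{n_i}$. Such a product is
null-homologous in $\Sigma$ only if all the $n_i$ are equal. It remains to
show that $\ph_\omega$ kills $c_2\cdots c_d$.

Take the loop in a vertical fiber of $\Omega_\omega$ that surrounds all the
punctures. It bounds a disk in the projective vertical line, so it is trivial
in $G$. By \eqref{eq:slope}, it takes each $z_i$ round all the holes of $S_i$.
This motion is trivial for $i=1$, and for $i\ge2$ it is a turn round $I_i$.
So the braid of the loop is $(c_2\cdots c_d)^{\pm1}$ modulo $K$.
\end{proof}

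The next proposition completes the proof of Theorem~\ref{th.group}.

\begin{proposition}
If $C$ is smooth, then $\rho$ is not injective.
\end{proposition}

\begin{proof}
For $t\in U$ the set $t^\perp\cap C$ consists of $d$ distinct points of the
sphere $t^\perp$. This gives a homomorphism $\chi$ from $G$ to the mapping
class group of a sphere with $d$ marked points. Take the base point at
distance $O(\eps)$ from $q_1$, so that all the marked points lie in $S_1$. By
the proof of Proposition~\ref{prop:local}, $\chi\circ\ph_{q_1}$ is induced by
the inclusion $S_1\subset\ell_1$.

Suppose that $\rho$ is an isomorphism, and regard $\chi$ as defined on
$\SB(C)$. All half twists are conjugate in $\SB(C)$, since they are conjugate
in $\Br(C)$ and their centralizers map onto $H_1(C)$. So $\chi$ takes half
twists to half twists, with the same endpoints. Let $\alpha$ be an arc that
leaves $S_1$ through $N_{12}$, passes through $N_{23}$, and returns through
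$N_{13}$. Any arc in $\ell_1$ that joins two of the other marked points is
isotopic to one in $S_1\setminus\alpha$. Hence its half twist commutes with
$\chi(\tau_\alpha)$. This is absurd, because some such arc crosses the arc of
$\chi(\tau_\alpha)$ essentially.
\end{proof}

\section{The conditions on the curve are essential}\label{sec:example}

For $d=3$ a counterexample to Theorem~\ref{th.main} is given in
\cite[Proposition 5.1]{BL}. For $d=4$ every general enough curve gives one:
the composition of $\theta_0$ with $\Sy_4\to\Sy_3$ defines a simply ramified
triple covering that satisfies (c). We now show that the generality hypothesis
is needed, even for smooth curves of degree greater than $4$.

\begin{proposition}
Let $C$ be the Fermat sextic. There is a finite morphism $X\to(\PP^2)^*$ of
degree $12$, with $X$ normal and irreducible, that is branched exactly over
$C^*$ and for which meridians act by transpositions. Its restriction over a
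general line satisfies conditions \textup{(i)} and \textup{(b)} of
Theorem~\ref{th.main}, but not \textup{(a)}.
\end{proposition}

\begin{proof}
Let $Y\subset\PP^2$ be the line $y_0+y_1+y_2=0$, and define
\[
h\colon Y\times Y\to\PP^2,\qquad
h(y,z)=(y_0^2z_0^3:y_1^2z_1^3:y_2^2z_2^3).
\]
A point of $Y$ has at most one zero coordinate, so $h$ is a morphism. It is
given by forms of bidegree $(2,3)$, so it is finite of degree $12$. Its
ramification indices over the coordinate lines are $2$ and $3$.

Let $T\subset\PP^2$ be the complement of the coordinate lines. In logarithmic
coordinates on $T$, the tangent to $Y$ at $y$ is the kernel of the covector
$(y_0,y_1,y_2)$. So over $T$ the Jacobian of $h$ vanishes exactly on the
diagonal $y=z$, and to the first order. The diagonal maps onto the curve
$Q=\{(y_0^5:y_1^5:y_2^5)\mid y\in Y\}$. This map is birational, since the
logarithmic tangent of $Q$ recovers $y$. Thus $Q$ is a quintic, and its
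meridians act by transpositions.

The normal subgroup generated by these meridians acts transitively. Indeed,
its orbits are the sheets of an unramified covering of $T$ through which $h$
factors. This covering is trivial, because the image of the fundamental group
of $(Y\cap T)^2$ in $\pi_1(T)=\Z^2$ is $2\Z^2+3\Z^2=\Z^2$.

Define $\kappa\colon(\PP^2)^*\to\PP^2$ by $\kappa(t)=(t_0^6:t_1^6:t_2^6)$. The
tangent to $C$ at $(x_0:x_1:x_2)$ is $(x_0^5:x_1^5:x_2^5)$, and
$(x_0^6:x_1^6:x_2^6)\in Y$. So $C^*\subset\kappa^{-1}(Q)$, and equality holds
since $\deg C^*=30=6\deg Q$. Let $X$ be the normalization of the pullback of
$h$ by $\kappa$. As $2$ and $3$ divide $6$, small loops around the coordinate
lines act trivially, so $X$ is unramified over $U$. The map $\kappa$ is
unramified over $T$, so all the meridians of $Q$ lift to meridians of $C^*$.
Hence the latter act by transpositions and generate a transitive group.

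The restriction over a general line is connected by Zariski's theorem. It has
degree $12$, so it is not a projection of $C$.
\end{proof}

\end{document}
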